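\documentclass{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{cons}[subsubsection]{Construction}
\newtheorem{recollect}[subsubsection]{Recollections}
\newtheorem{rmk}[subsubsection]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Mack}{\mathrm{Mack}}
\newcommand{\Epi}{\mathrm{Epi}}
\newcommand{\Sur}{\mathrm{Sur}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Sub}[1]{\mathrm{Exc}^{\lrcorner}_{#1}}
\newcommand{\uSub}{\underline{\mathrm{Exc}}^{\lrcorner}_{d}}
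\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\CAlgPr}{\mathrm{CAlg}(\mathrm{Pr}^L)}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\cref}{\mathrm{cr}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\udl}[1]{\underline{#1}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\tcofib}{tcofib}

\title{On multiexcisive functors and spans of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barthel, Hilman and Konovalov that
subdiagonal multiexcisive functors on spectra form the initial presentably
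symmetric monoidal stable category parametrised by finite sets and
surjections, and so are symmetric monoidally equivalent to spectral Mackey
functors.

The method is to restrict excisive functors and Mackey functors to spans of
finite sets, along two symmetric monoidal functors. Both restrictions are
fully faithful, and both images are generated by the same tensor monomials.
The multiplicative and parametrised structures then agree for formal reasons.
We also show that a multireduced functor is subdiagonal exactly when it is
$d$--excisive in all of its variables jointly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Polynomial functors have been analysed through their cross--effects since the
work of Eilenberg and Mac Lane. For functors on free abelian groups,
Baues--Dreckmann--Franjou--Pirashvili \cite{BDFP} showed that the
cross--effects form a Mackey functor on finite sets and surjections, and that
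this is a complete invariant. The homotopical counterparts of polynomial
functors are Goodwillie's excisive functors \cite{Goo2,Goo3}. In the stable
setting, the basic object is the category $\Exc_d$ of reduced $d$--excisive
functors from finite spectra to spectra.

Glasman \cite{Gla} carried the algebraic classification over to this setting.
He identified $\Exc_d$ with the category $\Mack(\Epi_d)$ of spectral Mackey
functors on the category $\Epi_d$ of nonempty sets of size at most $d$ and
surjections. His equivalence is a long composite, and it was not shown to
respect Day convolution, the tensor product studied in \cite{ABHS}.

Barthel--Hilman--Konovalov \cite{BHK} recently supplied a multiplicative
comparison, together with a universal property. For $R\in\Epi_d$ they
introduced a category $\Sub{d,R}$ of \emph{subdiagonal} functors in variables
indexed by $R$, which is $\Exc_d$ when $R$ is a point. Writing
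$\Epi_{d,R}\coloneqq(\Epi_d)_{/R}$, their result reads as follows.

\begin{mainthm}[{\cite[Main Theorem and Theorem C]{BHK}}]
Let $d\geq1$. The categories $\Sub{d,R}$, with Day convolution and with the
cross--effects as restriction functors, form a presentably symmetric monoidal
$\Epi_d$--stable category $\uSub$, which is initial among such. In particular,
there are canonical symmetric monoidal equivalences
\[
  \Sub{d,R}\simeq\Mack(\Epi_{d,R}),\qquad \Exc_d\simeq\Mack(\Epi_d),
\]
sending $F$ to a Mackey functor with value $\cref_fF(\sph,\ldots,\sph)$ at
$f\colon K\twoheadrightarrow R$.
\end{mainthm}

Our purpose is to give a short proof of this theorem. The original argument
first verifies the axioms of a parametrised symmetric monoidal stable
category. It then obtains a comparison functor from a universal property, and
shows by induction on geometric fixed points that this functor is an
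equivalence. We construct the equivalence directly, so that the axioms are
inherited from Mackey functors. This saves work in three places.
\begin{itemize}
\item (Combinatorics) We need neither the pigeonhole analysis of subdiagonal
functors nor the double--coset formula for cross--effects.
\item (Multiplicativity) We need not prove separately that cross--effects are
symmetric monoidal, that they satisfy a projection formula, or that excisive
approximation is smashing.
\item (Stratification) Universal spaces, recollements of parametrised
categories and the recognition principle for spectra give way to one
elementary lemma on supports of Mackey functors.
\end{itemize}
No result of \cite{BHK} or \cite{Gla} is used. The inputs are Goodwillie's
basic theory, standard facts about commutative monoids and Day convolution,
and the universal property of parametrised spans \cite{Nar,CLL}. As in
\cite{BHK}, the last of these is what makes Mackey functors initial. It plays
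no part in our construction of the equivalence.

\medskip
\noindent\textbf{Outline of approach.}
Let $\cB\coloneqq\Span(\Fin)$. There are symmetric monoidal functors
\begin{equation}\label{eq:zigzag}
  (\Sp^\omega)^R\xleftarrow{\ \ i\ \ }\cB^R
  \xrightarrow{\ \ \phi\ \ }\Span(\Fin_{\Epi_{d,R}}),
\end{equation}
natural in $R$. The functor $i$ takes suspension spectra, and $\phi$ takes a
finite set over $R$ to the presheaf of all maps into it. We show that
restriction along $i$ and $\phi$ identifies subdiagonal functors and Mackey
functors with the \emph{same} full subcategory of $\Fun(\cB^R,\Sp)$. They are
therefore the same symmetric monoidal localisation of this category, naturally
in $R$.

The idea of passing through $\cB$ is Glasman's, as is the functor $\phi$ in one
variable \cite[\S3]{Gla}. What we add is a direct proof that each of the two
restrictions is fully faithful, in any number of variables, and the
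observation that this yields the whole structured statement.

\medskip
\noindent\textbf{Subdiagonal functors.}
A map $f\colon K\to R$ of finite sets determines a \emph{monomial}
\[
  m_K\colon(\Sp^\omega)^R\longrightarrow\Sp,\qquad
  m_K(X)\coloneqq\bigotimes_{k\in K}X_{f(k)}.
\]
Subdiagonality is defined by a Kan extension condition on the multivariable
Taylor tower. Our first step is to recognise it as a bound on the total degree.

\begin{alphThm}[Theorem \ref{thm:subdiagonal}]\label{A}
A functor $(\Sp^\omega)^R\to\Sp$ is subdiagonal if and only if it is reduced in
each variable and $d$--excisive as a functor on the single stable category
$(\Sp^\omega)^R$. These functors form the localising subcategory generated by
the monomials $m_K$ with $K\in\Epi_{d,R}$.
\end{alphThm}

\noindent For $d=3$ and two variables, for example, the generators are
$X\otimes Y$, $X^{\otimes2}\otimes Y$ and $X\otimes Y^{\otimes2}$.

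\medskip
\noindent\textbf{Two restriction theorems.}
Let $\Poly_{d,R}\subseteq\Fun(\cB^R,\Sp)$ be the localising subcategory
generated by the functors $i^*m_K$ with $K\in\Epi_{d,R}$.

\begin{alphThm}[Theorem \ref{thm:excisive}]\label{B}
Restriction along $i$ is an equivalence $\Sub{d,R}\simeq\Poly_{d,R}$.
\end{alphThm}

\noindent In one variable, this plays the role of the extension and analytic
continuation theorems of \cite[\S\S4--5]{Gla}; see also \cite[\S2]{BGMN}. We
deduce it from two remarks. Restricting a monomial along $i$ and left Kan
extending it back does not change its values on connective spectra, and
excisive approximation depends only on those values. The second remark is the
idea behind Brantner's extension result, recorded in \cite[\S4]{Gla}.

\begin{alphThm}[Theorem \ref{thm:mackey}]\label{C}
Restriction along $\phi$ is an equivalence
$\Mack(\Epi_{d,R})\simeq\Poly_{d,R}$.
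\end{alphThm}

\noindent The point here is that, before any bound on cardinality is imposed,
the unit of the relevant adjunction is the unitriangular operator
$K\mapsto\sum_{U\subseteq K}U$. Triangularity arguments of this kind are
familiar from theorems of Dold--Kan type, for which see \cite{Pir,Wal}.

\subsection{Organisation}
Part \ref{part:calculus} contains the calculus, namely Theorems \ref{A} and
\ref{B}. In Part \ref{part:mackey} we prove Theorem \ref{C}
(\S\ref{sec:mackey}) and then let $R$ vary to obtain the Main Theorem
(\S\ref{sec:main}). Each section begins with the standard results that it uses.

\subsection{Conventions}
Category means $\infty$--category. We fix $d\geq1$, and $R$ denotes an object
of $\Epi_d$. We identify $\Fin^R$ with the category of finite sets over $R$. We
write $\cC\coloneqq\Sp^\omega$ and $\sph[X]\coloneqq\Sigma^\infty_+X$, and
$\map$ denotes a mapping spectrum.

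A localising subcategory is a full stable subcategory closed under colimits,
and ``generate'' always means ``generate as a localising subcategory''. A set
of objects generates a presentable stable category if and only if its right
orthogonal is zero. For instance, if $\cA$ is small, then $\Fun(\cA,\Sp)$ is
generated by the functors $h_a\coloneqq\sph[\Map(a,-)]$. We use twice that an
adjunction with invertible unit and conservative right adjoint is an
equivalence.

\part{Calculus}\label{part:calculus}

\section{Functors of several variables}

\subsection{Recollections}

\begin{recollect}[Goodwillie calculus]
We need three facts about functors from small stable categories to $\Sp$. They
are due to Goodwillie \cite{Goo2,Goo3}; see \cite[\S6.1.1, Prop.~6.1.3.4 and
\S6.1.4]{HA} for this generality.
\begin{itemize}
\item[(G1)] The inclusion of the $n$--excisive functors has a left adjoint
$P_n=\colim_jT_n^j$. Here
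$T_nF(X)=\lim_{\emptyset\neq U\subseteq\{0,\ldots,n\}}F(C_UX)$, and
$C_UX\simeq(\Sigma X)^{\oplus(|U|-1)}$. In particular, $P_n$ preserves colimits
as an endofunctor.
\item[(G2)] A functor of several variables which is $k_r$--excisive in the
$r$--th variable is $(\sum_rk_r)$--excisive as a functor on the product
category.
\item[(G3)] If $B$ is exact in each of $n\geq1$ variables, then
$X\mapsto B(X,\ldots,X)$ is $n$--homogeneous, that is, $n$--excisive and killed
by $P_{n-1}$. For any $F$, the fibre $D_nF$ of $P_nF\to P_{n-1}F$ has the form
$B(X,\ldots,X)_{h\Sigma_n}$, where $B$ is the $n$--th cross--effect of $D_nF$.
This $B$ is exact in each variable, and $B(X^1,\ldots,X^n)$ is a retract of
$D_nF(X^1\oplus\cdots\oplus X^n)$.
\end{itemize}
\end{recollect}

\begin{recollect}[Cross--effects]\label{rec:cross}
A functor $F\colon\cC^R\to\Sp$ is \emph{multireduced} if it vanishes whenever
one of its variables does. For a surjection $f\colon K\twoheadrightarrow R$,
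its cross--effect is the multireduced functor on $\cC^K$ given by the total
cofibre
\begin{equation}\label{eq:cross}
  \cref_fF(Y)=\tcofib_{U\subseteq K}\,
  F\Bigl(\bigl(\textstyle\bigoplus_{k\in U\cap f^{-1}(r)}Y_k\bigr)_{r\in R}\Bigr).
\end{equation}
On multireduced functors, $\cref_f$ is left adjoint to restriction $\Delta_f^*$
along the diagonal $\Delta_f\colon\cC^R\to\cC^K$. Indeed, the vertex $U=K$ is
the left Kan extension of $F$ along $\Delta_f$. Every other vertex is constant
in some variable, and so is left orthogonal to multireduced functors.
\end{recollect}

\begin{recollect}[Commutative monoids]\label{rec:cmon}
Give $\cB=\Span(\Fin)$ the symmetric monoidal structure induced by the product
of sets. Then $\cB$ is the full symmetric monoidal subcategory of finitely
generated free objects in the category $\CMon$ of commutative monoids in
spaces, and $\CMon$ is its sifted cocompletion. Group completion $\CMon\to\Sp$
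is symmetric monoidal and left adjoint to $\Omega^\infty$, and the counit is an
equivalence on connective spectra. It takes the free commutative monoid on a
space $X$ to $\sph[X]$. See \cite[App.~C]{BH} and \cite{GGN}.

Restricting group completion gives a symmetric monoidal functor
$i\colon\cB\to\cC$, $S\mapsto\sph[S]$, which preserves finite sums. We also
write $i$ for its power $\cB^R\to\cC^R$.
\end{recollect}

\subsection{Subdiagonal functors and monomials}

Let $Q$ be the poset of tuples $\udl{k}\in\{1,\ldots,d-|R|+1\}^R$, with an
arrow $\udl{k}\to\udl{l}$ when $\udl{k}\geq\udl{l}$. Let
$Q^\lrcorner\subseteq Q$ consist of the tuples with $\sum_rk_r\leq d$. Write
$P_{\udl{k}}$ for the operation of applying $P_{k_r}$ in the $r$--th variable
for every $r$.

\begin{defn}[\cite{BHK}]
A functor $F\colon\cC^R\to\Sp$ is \emph{subdiagonal} if it is multireduced, it
is $(d-|R|+1)$--excisive in each variable, and the diagram
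$\udl{k}\mapsto P_{\udl{k}}F$ on $Q$ is right Kan extended from $Q^\lrcorner$.
These functors span the full subcategory $\Sub{d,R}\subseteq\Fun(\cC^R,\Sp)$.
\end{defn}

\begin{thm}\label{thm:subdiagonal}
For $F\colon\cC^R\to\Sp$, the following are equivalent:
\begin{enumerate}
\item $F$ is subdiagonal;
\item $F$ is multireduced, and $d$--excisive as a functor on $\cC^R$;
\item $F$ lies in the localising subcategory generated by the $m_K$ with
$K\in\Epi_{d,R}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). At the initial vertex of $Q$, the Kan extension condition
says that $F\simeq\lim_{Q^\lrcorner}P_{\udl{k}}F$. Each term of this limit is
$d$--excisive by (G2).

(2)$\Rightarrow$(3). Since $P_0F=0$ and $P_dF=F$, it suffices to treat the
layers $D_nF$ for $1\leq n\leq d$. They are multireduced by the formula in
(G1). Write $D_nF(X)=B(X,\ldots,X)_{h\Sigma_n}$ as in (G3). Let $e_r\in\cC^R$
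be $\sph$ in position $r$ and zero elsewhere. An exact functor $\cC\to\Sp$ is
given by tensoring with its value on $\sph$, so
\[
  B(X,\ldots,X)\simeq\bigoplus_{f\colon\{1,\ldots,n\}\to R}
  B(e_{f(1)},\ldots,e_{f(n)})\otimes X_{f(1)}\otimes\cdots\otimes X_{f(n)}.
\]
The coefficient indexed by $f$ is a retract of
$D_nF(e_{f(1)}\oplus\cdots\oplus e_{f(n)})$, and so vanishes unless $f$ is
surjective. Thus this sum satisfies (3), and so do its homotopy orbits.

(3)$\Rightarrow$(1). The functors $P_{\udl{k}}$ preserve colimits and $Q$ is a
finite poset, so $\Sub{d,R}$ is localising. It remains to see that it contains
$m_K$ for $K\in\Epi_{d,R}$. The sizes of the fibres of $K\to R$ form a tuple
$\udl{l}\in Q^\lrcorner$. By (G3), $P_{\udl{k}}m_K$ is $m_K$ if
$\udl{k}\geq\udl{l}$ and zero otherwise. This diagram is right Kan extended
from the single vertex $\udl{l}$, and hence also from $Q^\lrcorner$.
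\end{proof}

\subsection{Restriction to spans of finite sets}

\begin{thm}\label{thm:excisive}
The functor $i^*\colon\Sub{d,R}\to\Fun(\cB^R,\Sp)$ is fully faithful, with
essential image $\Poly_{d,R}$.
\end{thm}

\begin{proof}
Let $K\in\Epi_{d,R}$, and let $i_!$ denote left Kan extension. We claim that
the counit $i_!i^*m_K\to m_K$ is an equivalence at every connective
$X\in\cC^R$. At $X$, it is the map
\[
  \colim_{iS\to X}m_K(iS)\longrightarrow m_K(X).
\]
By adjunction, the indexing category is $(\cB^R)_{/\Omega^\infty X}$. It has
finite coproducts and is therefore sifted. Since $\CMon^R$ is the sifted
cocompletion of $\cB^R$, the colimit of the objects $S$ in $\CMon^R$ is
$\Omega^\infty X$. Group completing gives $\colim iS\simeq X$ in $\Sp^R$. The
formula for $m_K$ defines a functor on all of $\Sp^R$ which preserves sifted
colimits, and the claim follows.

The fibre $Z$ of the counit thus vanishes on connective objects. By the formula
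in (G1), $T_d^jZ$ vanishes on $(-j)$--connective objects. Finite spectra are
bounded below, so $P_dZ=0$. Hence, for every $d$--excisive $G$, the map
\[
  \map(m_K,G)\longrightarrow\map(i_!i^*m_K,G)\simeq\map(i^*m_K,i^*G)
\]
is an equivalence. By Theorem \ref{thm:subdiagonal}, the objects of $\Sub{d,R}$
are $d$--excisive and the $m_K$ generate. Since $i^*$ preserves colimits, it is
fully faithful on $\Sub{d,R}$, and its image is the localising subcategory
generated by the $i^*m_K$.
\end{proof}

\part{Mackey functors and the comparison}\label{part:mackey}

\section{Mackey functors on surjections}\label{sec:mackey}

\subsection{Recollections}

Let $\Sur_R$ be the category whose objects are all finite sets over $R$,
including the empty set, and whose morphisms are the surjections over $R$. The
structure maps to $R$ need not be surjective. Throughout this section,
$\sT\subseteq\Sur_R$ is a full subcategory closed under quotients. The examples
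we need are $\Sur_R$ itself and the categories $\Epi_{n,R}$.

Write $\udl{K}$ for the presheaf on $\sT$ represented by $K$, and $\Fin_\sT$
for the category of finite coproducts of representable presheaves.

\begin{cons}\label{cons:phi}
For $S\in\Fin^R$, let $\phi S$ be the presheaf on $\sT$ of all maps to $S$ over
$R$. Its value at $f\colon K\to R$ is $\prod_{k\in K}S_{f(k)}$. Sorting maps by
their images gives
\begin{equation}\label{eq:phi}
  \phi S\cong\coprod_{U\subseteq S,\ U\in\sT}\udl{U},
\end{equation}
so $\phi S\in\Fin_\sT$. As a functor to presheaves, $\phi$ preserves finite
limits. In particular, the final presheaf is $\phi R$, and a pullback
$\udl{A}\times_{\udl{E}}\udl{B}=\udl{A}\times_{\phi E}\udl{B}$ of
representables is a summand of $\phi(A\times_EB)$. Thus $\Fin_\sT$ is closed
under finite limits of presheaves.

The span construction is a functor from categories with finite limits to
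symmetric monoidal categories, the tensor product being induced by the
cartesian product; see \cite{Bar} and \cite[App.~C]{BH}. We obtain a symmetric
monoidal functor $\phi\colon\cB^R=\Span(\Fin^R)\to\Span(\Fin_\sT)$.
\end{cons}

\begin{recollect}[Mackey functors]
The category $\Span(\Fin_\sT)$ is semiadditive, with sums given by disjoint
unions. A \emph{Mackey functor} is a functor $\Span(\Fin_\sT)\to\Sp$ which
preserves finite sums. Mackey functors form a presentable stable category
$\Mack(\sT)$, in which limits and colimits are computed pointwise.

By the Yoneda lemma, evaluation at $X\in\Fin_\sT$ is corepresented by the group
completion $A_X$ of the commutative monoid valued functor $\Map_{\Span}(X,-)$.
The $A_X$ generate $\Mack(\sT)$. The monoid $\Map_{\Span}(X,Y)$ is free on the
groupoid of \emph{connected} spans $X\leftarrow\udl{J}\to Y$. Therefore
\begin{equation}\label{eq:burnside}
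  A_X(Y)\simeq\bigoplus_{J}\sph\bigl[(X(J)\times Y(J))_{h\mathrm{Aut}(J)}\bigr],
\end{equation}
where $J$ runs over the isomorphism classes of $\sT$. This is natural in
$X\in\Fin_\sT$, a map $X\to X'$ acting by composition with the left leg of a
span.
\end{recollect}

\subsection{Restriction to spans of finite sets}

The goal of this subsection is the following.

\begin{thm}\label{thm:mackey}
The functor $\phi^*\colon\Mack(\Epi_{d,R})\to\Fun(\cB^R,\Sp)$ is fully
faithful, with essential image $\Poly_{d,R}$.
\end{thm}

We first treat $\Sur_R$. When $R$ is a point, the next statement is obtained by
a different method in \cite[\S\S2--3]{Gla}.

\begin{prop}\label{prop:triangular}
The functor $\phi^*\colon\Mack(\Sur_R)\to\Fun(\cB^R,\Sp)$ is an equivalence.
\end{prop}

\begin{proof}
The functor $\phi^*$ preserves limits and colimits. It is conservative because
$\udl{K}$ is a summand of $\phi K$. Its left adjoint sends $h_S$ to
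$A_{\phi S}$. Since the $h_S$ generate, it suffices to show that the unit
\[
  \eta\colon h_S(S')\longrightarrow A_{\phi S}(\phi S')
\]
is an equivalence for all $S,S'\in\Fin^R$.

Let $\cG=\coprod_{n\geq0}\cG_n$ be the groupoid of finite sets over
$S\times_RS'$, graded by cardinality. It is the groupoid of spans from $S$ to
$S'$. By the definition of $\phi$, it is also the groupoid of connected spans
from $\phi S$ to $\phi S'$. So the source and the target of $\eta$ are both
$\bigoplus_n\sph[\cG_n]$, and $\eta$ is induced by the map from $\cG$ to the
free commutative monoid on $\cG$ given by
\[
  K\longmapsto\phi K\cong\udl{K}\ \sqcup\coprod_{U\subsetneq K}\udl{U}.
\]
This decomposition is natural in $K\in\cG$. On $\sph[\cG_n]$, the map $\eta$ is
therefore the inclusion plus a map which factors through
$\bigoplus_{m<n}\sph[\cG_m]$. On homotopy groups, $\eta$ is the identity plus a
locally nilpotent endomorphism, and so is invertible.
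\end{proof}

Next we pass from $\Sur_R$ to $\sT$. Restriction of presheaves is a functor
$p\colon\Fin_{\Sur_R}\to\Fin_\sT$ which preserves finite limits and finite
coproducts. It sends $\udl{K}$ to $\udl{K}$ if $K\in\sT$, and to the empty
presheaf otherwise. The following lemma is a version of a familiar property of
geometric fixed points; compare \cite[Thm.~2.32]{GlaS}.

\begin{lem}\label{lem:support}
The functor $p^*\colon\Mack(\sT)\to\Mack(\Sur_R)$ is fully faithful. Its image
consists of those $M$ with $M(\udl{K})=0$ for all $K\notin\sT$.
\end{lem}

\begin{proof}
Let $\cN\subseteq\Mack(\Sur_R)$ be generated by the $A_{\udl{K}}$ with
$K\notin\sT$, so that the claimed image is the right orthogonal $\cN^\perp$.
The functor $p^*$ is conservative, preserves limits and colimits, and lands in
$\cN^\perp$. Let $L$ be its left adjoint. It suffices to show that the fibre of
the unit $M\to p^*LM$ always lies in $\cN$. Indeed, for $M\in\cN^\perp$ this
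fibre then lies in $\cN\cap\cN^\perp=0$, so the adjunction restricts to an
equivalence $\cN^\perp\simeq\Mack(\sT)$.

We may assume that $M=A_X$. The unit $A_X(Y)\to A_{pX}(pY)$ is then the
projection of \eqref{eq:burnside} onto the summands with $J\in\sT$. Consider
\[
  N\coloneqq\colim_{\udl{K}\to X,\ K\notin\sT}A_{\udl{K}}\ \in\ \cN .
\]
The composite $N\to A_X\to p^*A_{pX}$ is null, as its target lies in
$\cN^\perp$. The colimit of the $\udl{K}$ over the same diagram, formed in
presheaves of spaces, has value $X(J)$ for $J\notin\sT$ and is empty for
$J\in\sT$. The right side of \eqref{eq:burnside} makes sense for any presheaf
of spaces $X$, and preserves colimits in $X$. Hence $N(Y)\to A_X(Y)$ is the
inclusion of the summands with $J\notin\sT$, and $N$ is the fibre of the unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mackey}]
Since $p\phi=\phi$, full faithfulness follows from Proposition
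\ref{prop:triangular} and Lemma \ref{lem:support}. To find the image, we use
the lemma to regard each $\Mack(\Epi_{n,R})$ as a full subcategory of
$\Mack(\Sur_R)$.

Let $(f\colon K\twoheadrightarrow R)\in\Epi_{d,R}$. Evaluation of presheaves at
$K$ preserves finite limits and coproducts. Passing to spans and composing with
$i$ gives a Mackey functor
\[
  G_K\colon Y\longmapsto\sph[Y(K)],
\]
which by construction lies in $\Mack(\Epi_{n,R})$ for all $n\geq|K|$. As
$(\phi S)(K)=\prod_kS_{f(k)}$ and $i$ is symmetric monoidal, we have
$\phi^*G_K\simeq i^*m_K$. Since $\phi^*$ preserves colimits, it remains to show
that the $G_K$ generate $\Mack(\Epi_{d,R})$.

Let $M\in\Mack(\Epi_{d,R})$ be nonzero, and choose $K$ of maximal size $n$ with
$M(\udl{K})\neq0$. Then $M$ lies in $\Mack(\Epi_{n,R})$, and we work in this
category. Every map to $K$ in $\Epi_{n,R}$ is invertible, so
\eqref{eq:burnside} reduces to $A_{\udl{K}}(Y)\simeq\sph[Y(K)]$. The map
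$A_{\udl{K}}\to G_K$ classifying $\mathrm{id}_K$ sends the span
$\udl{K}=\udl{K}\xrightarrow{y}Y$ to the basis element $y$, and is thus an
equivalence. Hence $\map(G_K,M)\simeq M(\udl{K})\neq0$, as required.
\end{proof}

\section{The parametrised comparison}\label{sec:main}

\subsection{Recollections}

This subsection is general category theory, and nothing in it is new.

\begin{recollect}[Localising Day convolution]\label{rec:day}
For a small symmetric monoidal category $\cA$, Day convolution makes
$\Fun(\cA,\Sp)$ an object of $\CAlgPr$. It does so functorially in $\cA$, by
left Kan extension \cite[\S4.8.1]{HA}. The internal hom from $h_a$ to $F$ is
$F(a\otimes-)$.

Call $(\cA,\cL)$ a \emph{Day pair} if $\cL\subseteq\Fun(\cA,\Sp)$ is a
presentable full subcategory closed under limits, colimits and the operations
$F\mapsto F(a\otimes-)$. A morphism $(\cA,\cL)\to(\cA',\cL')$ is a symmetric
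monoidal functor $u\colon\cA\to\cA'$ with $u^*\cL'\subseteq\cL$. Then
\emph{the assignment $(\cA,\cL)\mapsto\cL$ is a functor to $\CAlgPr$, which
sends $u$ to the left adjoint of $u^*\colon\cL'\to\cL$.}

Indeed, $\cL$ is reflective, and it is closed under internal homs out of
arbitrary objects because the $h_a$ generate. So the $\cL$--local equivalences
are stable under tensoring, and $\cL$ is the symmetric monoidal localisation of
$\Fun(\cA,\Sp)$ at these maps \cite[Props.~2.2.1.9 and 4.1.7.4]{HA}. This is
what is meant by Day convolution on $\cL$. The condition
$u^*\cL'\subseteq\cL$ says that $u_!$ preserves local equivalences, so
functoriality follows from the universal property of localisation.
\end{recollect}

\begin{recollect}[Parametrised categories]
Now let $\sT=\Epi_d$. This category is atomic orbital: $\Fin_\sT$ has
pullbacks, and a surjection with a left inverse is a bijection. A
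\emph{$\sT$--category} is a functor from $\sT\op$ to categories. It is
\emph{$\sT$--semiadditive} if it takes values in semiadditive categories and
additive functors, its restrictions $f^*$ have adjoints $f_!$ and $f_*$
satisfying base change, and the norm maps $f_!\to f_*$ are equivalences. It is
\emph{presentable $\sT$--stable} if in addition its values are presentable and
stable. A functor between such categories preserves $\sT$--colimits if it
preserves colimits levelwise and commutes with the $f_!$. A \emph{presentably
symmetric monoidal} structure is a lift to $\CAlgPr$ which satisfies the
projection formula $f_!(x\otimes f^*y)\simeq f_!x\otimes y$.

The categories $\Span(\Fin_{\Epi_{d,R}})\simeq\Span((\Fin_\sT)_{/R})$ form a
symmetric monoidal $\sT$--category $\udl{\Span}$. For
$f\colon K\twoheadrightarrow R$, the functor $f^*$ is pullback, or equivalently
restriction of presheaves along $\Epi_{d,K}\to\Epi_{d,R}$. We use the universal
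property of spans \cite[Thm.~A]{CLL}, which in this case goes back to Nardin
\cite{Nar}:
\begin{itemize}
\item[(S)] $\udl{\Span}$ is $\sT$--semiadditive, with $f_!$ induced by
composition with $f$. For any $\sT$--semiadditive $\udl{\cD}$, evaluation at
the final presheaf is an equivalence from the $\sT$--category of functors
$\udl{\Span}\to\udl{\cD}$ preserving finite $\sT$--products to $\udl{\cD}$.
\end{itemize}
\end{recollect}

The functors $X\times-$ and $f^*$ preserve disjoint unions. Hence
$(\Span(\Fin_{\Epi_{d,R}}),\Mack(\Epi_{d,R}))$ is a Day pair, functorially in
$R\in\sT\op$. Let $\udl{\Sp}\colon\sT\op\to\CAlgPr$ be the resulting functor.
Its universal property is known, and is also an input to \cite{BHK}. We recall
how it follows from (S).

\begin{prop}\label{prop:initial}
$\udl{\Sp}$ is the initial presentably symmetric monoidal $\sT$--stable
category.
\end{prop}

\begin{proof}
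For a small semiadditive category $\cA$, the additive functors $\cA\to\Sp$ form
the free presentable stable category receiving an additive functor from
$\cA\op$. This construction is $2$--functorial, so it preserves adjunctions and
the invertibility of base change and norm maps. By (S), $\udl{\Sp}$ is
therefore presentable $\sT$--stable, with $f_!A_X\simeq A_{f_!X}$. The
projection formula can be tested on the generators $A_X$, where it is the
isomorphism $f_!(X\times f^*Y)\cong f_!X\times Y$.

Likewise, a levelwise colimit--preserving functor out of $\udl{\Sp}$ commutes
with the $f_!$ if and only if it does so on the $A_X$. Let $\udl{\cD}$ be
presentable $\sT$--stable. Then (S), applied to $\udl{\cD}\op$, shows that
evaluation at the unit is an equivalence
$\udl{\Fun}^L(\udl{\Sp},\udl{\cD})\simeq\udl{\cD}$; compare
\cite[Cor.~9.14]{CLL}. In other words, $\udl{\Sp}$ is a unit object in the
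operad of presentable $\sT$--stable categories and functors preserving
$\sT$--colimits in each variable. A commutative algebra whose unit map exhibits
it as a unit object is initial \cite[Prop.~3.2.1.8]{HA}.
\end{proof}

\subsection{The parametrised category of subdiagonal functors}

\begin{cons}\label{cons:exc}
By Theorem \ref{thm:subdiagonal}(3), the category $\Sub{d,R}$ is presentable.
By Theorem \ref{thm:subdiagonal}(2), it is closed under limits, colimits and
the operations $F\mapsto F(X\otimes-)$, since $X\otimes-$ is exact and acts
coordinatewise. For $f\colon K\twoheadrightarrow R$ in $\Epi_d$, the same
description shows that $\Delta_f^*$ carries $\Sub{d,K}$ into $\Sub{d,R}$,
because $\Delta_f$ is exact and $f$ is surjective. Thus $(\cC^R,\Sub{d,R})$ is
a Day pair, functorially in $R$, and we obtain
\[
  \uSub\colon\Epi_d\op\longrightarrow\CAlgPr.
\]
Its restriction functors are the left adjoints of the $\Delta_f^*$. Each vertex
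of the cube \eqref{eq:cross} is the composite of $F$ with an exact functor, so
$\cref_f$ preserves $d$--excisive functors. By Recollections \ref{rec:cross},
the restriction functors are therefore the cross--effects.
\end{cons}

\begin{rmk}
This is the object constructed in \cite{BHK}. There one localises Day
convolution to the multireduced functors as above, and then passes to the full
suboperads of subdiagonal functors. By Recollections \ref{rec:day}, the further
localisation from multireduced functors to $\uSub$ is symmetric monoidal and
natural in $R$. It restricts to an equivalence on those suboperads.
\end{rmk}

\subsection{The main theorem}

\begin{proof}[Proof of the Main Theorem]
The symmetric monoidal functors in \eqref{eq:zigzag} are natural in
$R\in\Epi_d\op$. For $i$ this holds because it is defined coordinatewise. For
$\phi$, the product formula in Construction \ref{cons:phi} gives an equality of
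presheaves $f^*\phi S=\phi(\Delta_fS)$. So $\phi$ is a natural transformation
of diagrams of $1$--categories with finite limits, to which we apply $\Span$.

By Theorem \ref{thm:excisive}, $\Poly_{d,R}$ is the image of $\Sub{d,R}$ under
the fully faithful functor $i^*$, which preserves limits and colimits. Since
$i$ is symmetric monoidal and natural in $R$, it follows that
$(\cB^R,\Poly_{d,R})$ is a Day pair, functorially in $R$. By Theorems
\ref{thm:excisive} and \ref{thm:mackey}, we now have natural morphisms of Day
pairs
\[
  \bigl(\cC^R,\Sub{d,R}\bigr)\xleftarrow{\ i\ }
  \bigl(\cB^R,\Poly_{d,R}\bigr)\xrightarrow{\ \phi\ }
  \bigl(\Span(\Fin_{\Epi_{d,R}}),\Mack(\Epi_{d,R})\bigr).
\]
Recollections \ref{rec:day} turns them into maps
\[
  \uSub\longleftarrow\udl{\Poly}_d\longrightarrow\udl{\Sp}
  \qquad\text{in }\Fun\bigl(\Epi_d\op,\CAlgPr\bigr).
\]
At each level, these are the left adjoints of the equivalences $i^*$ and
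$\phi^*$. They are therefore equivalences, and $\uSub\simeq\udl{\Sp}$ as
symmetric monoidal $\Epi_d$--categories.

By Proposition \ref{prop:initial}, $\uSub$ is then a presentably symmetric
monoidal $\Epi_d$--stable category, and is the initial one. In particular, our
equivalence is the unique morphism $\udl{\Sp}\to\uSub$ of such categories.
Evaluating at $R$ gives the symmetric monoidal equivalence
$\Sub{d,R}\simeq\Mack(\Epi_{d,R})$.

Finally, suppose that $F$ corresponds to $M$, so that
$F\circ i\simeq M\circ\phi$. Let $f\colon K\twoheadrightarrow R$ lie in
$\Epi_{d,R}$. By \eqref{eq:cross} and \eqref{eq:phi},
\[
  \cref_fF(\sph,\ldots,\sph)\simeq\tcofib_{U\subseteq K}F(iU)
  \simeq\tcofib_{U\subseteq K}\bigoplus_{V\subseteq U,\ V\in\Epi_{d,R}}M(\udl{V})
  \simeq M(\udl{K}).
\]
For the last step, note that the summand of the cube indexed by $V\neq K$ is
constant in the direction of any element of $K\setminus V$, and so has zero
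total cofibre.
\end{proof}

\begin{rmk}
Since $\uSub$ is $\Epi_d$--stable, the right adjoint $\Delta_f^*$ of $\cref_f$
is also its left adjoint. The double--coset and projection formulas for
subdiagonal functors from finite spectra to spectra are thus consequences of
the theorem. In \cite{BHK} they are proved beforehand, and for more general
sources and targets. The Main Theorem does not involve that generality, and we
have not pursued it.
\end{rmk}

\end{document}
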